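\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\cO}{\mathcal{O}}

\title{Relaxation and failure of cutoff in Fill's adjacent-transposition chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
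We consider the adjacent-transposition chain on $\Sn$ with a regular parameter vector. Greaves--Zhu showed that its relaxation time is $O(n^3)$. We bound the relaxation time in terms of an explicit parameter $W$, which measures how far a card can typically stray from its sorted position. For every regular vector, the relaxation time lies between $nW^2$ and $nW^4$, up to absolute constants. For gladiator chains with arbitrary strengths, it has order $nW^2$.

Both exponents are optimal. We construct regular chains with $W=O(\sqrt n)$ whose spectral gap is within a factor $1+\delta$ of the smallest possible, and whose mixing time is $\Theta(n^3)$. In particular, regular chains need not exhibit cutoff, or even pre-cutoff.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$ and numbers $p_{i,j}\in(0,1)$, for $i\ne j$ in $[n]$, with $p_{i,j}+p_{j,i}=1$. A step of Fill's chain \cite{Fill} from $x=(x_1,\dots,x_n)\in\Sn$ selects $r\in[n-1]$ uniformly and exchanges $x_r$ and $x_{r+1}$ with probability $p_{x_{r+1},x_r}$. Let $E_r$ be the transition matrix of the update at $r$, so that the chain has transition matrix $K=\frac1{n-1}\sum_rE_r$. It is reversible for
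\[
\mu(x):=Z^{-1}\prod_{r<s}p_{x_r,x_s}.
\]
We write $\lambda_K$ for its spectral gap, $\tmix(\varepsilon)$ for its worst-case total variation mixing time, and $b_{i,j}:=p_{i,j}-p_{j,i}$ for the biases.

\begin{definition}
The vector $\vec p$ is \emph{regular} if $b_{i,j}\ge0$ for all $i<j$, and $b_{i,k}\ge\max\{b_{i,j},b_{j,k}\}$ for all $i<j<k$.
\end{definition}

The motivating examples, which come from self-organizing lists, are the \emph{gladiator chains} $p_{i,j}=w_i/(w_i+w_j)$ with $w_1\ge\dots\ge w_n>0$; see \cite{Fill,HW}. Fill conjectured, and Greaves and Zhu \cite{GZ} proved, that every regular vector satisfies
\begin{equation}\label{eq:GZ}
\lambda_K\ge\lambda_*:=\frac{1-\cos(\pi/n)}{n-1},
\end{equation}
which is the gap of the unbiased chain. Equality holds exactly when some label is unbiased against all the others; see Jain--Mizgerd \cite{JM} and also \cite{GZ}. A bound of order $n^{-3}$ for a general class of complexes appears in \cite{LLO}.

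\medskip

These results describe the worst case, and they leave two basic questions. The first is how the gap depends on $\vec p$. Greaves and Zhu do give a bound that depends on $\vec p$, but it is determined by the least biased triple of labels. It reduces to \eqref{eq:GZ} as soon as $b_{i,j}=b_{j,k}=0$ for a single triple $i<j<k$, however strong the other biases are.

The second question is whether regular chains exhibit cutoff, that is, whether $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for each $\varepsilon$. They do in the unbiased case, by Lacoin \cite{La}, and for a constant bias, by Labb\'e--Lacoin \cite{LL}. Gheissari, Lee and Vigoda \cite{GLV} proved pre-cutoff (the ratio is asymptotically bounded, uniformly in $\varepsilon$) whenever all the $b_{i,j}$ with $i<j$ exceed a fixed positive constant.

We address both questions using the following parameter.

\begin{definition}
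The \emph{width} of a regular vector is
\[
W=W(\vec p):=\max\{j-i:\ i<j,\ (j-i)\,b_{i,j}\le1\}.
\]
\end{definition}

Thus $1\le W\le n-1$. We show in Proposition~\ref{prop:card} that $W^2$ has the same order as $1+\max_a\Var_\mu(\pos(a))$, where $\pos(a)$ is the position of the label $a$. Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line.

\begin{theorem}\label{thm:gap}
Let $\vec p$ be regular, with width $W$.
\begin{enumerate}
\item We have
\[
\frac{c}{n\min\{W^4,n^2\}}\le\lambda_K\le\frac{C}{nW^2}.
\]
\item If also $b_{i,k}\le b_{i,j}+b_{j,k}$ for all $i<j<k$, then $\lambda_K\ge c/(nW^2)$.
\end{enumerate}
\end{theorem}

A gladiator chain has $b_{i,j}=\tanh(\frac12\log(w_i/w_j))$ and so satisfies the hypothesis of (2). The theorem therefore gives the gap of every gladiator chain up to an absolute constant. For example, Zipf's law $w_i=1/i$ has $W=\Theta(\sqrt n)$, and hence $\lambda_K=\Theta(n^{-2})$.

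Part (2) says that the deck relaxes in the time a card takes to diffuse across its own range. One might expect this for all regular vectors, but it is false. The exponent $4$ cannot be improved, and the chains which show this also fail to have cutoff.

\begin{theorem}\label{thm:cutoff}
For each $\delta\in(0,1)$ there is $C_\delta$ such that, for infinitely many $n$, some regular vector has the following properties.
\begin{enumerate}
\item $W\le C_\delta\sqrt n$ and $\lambda_K\le(1+\delta)\lambda_*$.
\item For every $\varepsilon\in(0,1/4]$,
\[
c\,n^3\log(1/\varepsilon)\le\tmix(\varepsilon)\le C_\delta\,n^3\log(1/\varepsilon).
\]
\end{enumerate}
In particular, this sequence of chains has neither cutoff nor pre-cutoff.
\end{theorem}

\begin{remark}
The lower bound in Theorem~\ref{thm:gap}(1) is attained, up to constants, throughout the range of $W$ (Remark~\ref{rem:sharp}). We do not determine the order of the gap for every individual regular vector, and we do not characterize the regular chains which have cutoff. The vectors in Theorem~\ref{thm:cutoff} have some entries very close to $1$.
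\end{remark}

\subsection*{Overview of the proof}
Greaves and Zhu bound the gap by expanding $\norm{(I-K)f}^2$ into contributions from the six-point orbits obtained by permuting three consecutive cards. We keep more information from each orbit. Regard an orbit as a hexagon. We show that its contribution controls both the size of the gradient of $f$ and the change in that size between opposite sides (Lemma~\ref{lem:orbit}). Passing to the opposite side moves a fixed pair of labels one place along the deck, and within $O(W)$ such moves the pair must meet labels against which it is biased. This gives a Hardy-type inequality (Proposition~\ref{prop:hardy}), from which Theorem~\ref{thm:gap}(2) is immediate.

In general an orbit may contain a strongly biased pair and still contribute nothing. We repair this by raising every bias to at least $\varepsilon$. On a window of $\ell$ cards, the choice $\varepsilon\approx1/(\ell W)$ changes the stationary weights by a bounded factor, and the Hardy inequality gives a local gap of order $1/(\ell W^2)$. The windows can be glued together once this exceeds a large multiple of $\ell^{-2}$, which happens at $\ell\approx W^2$. The comparison of weights is the argument of Holley--Stroock \cite{HS}. The gluing follows Knabe \cite{Kn}, with tapered windows as in Gosset--Mozgunov \cite{GM}.

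For Theorem~\ref{thm:cutoff}, we cut the labels into classes of size about $\sqrt n$ and force the order of any two classes which are not consecutive. The parities of the classes then form an exclusion process whose height function is confined to a corridor of width about $\sqrt n$. The corridor is wide enough to leave the gap almost unchanged. It is also narrow enough to remove the logarithm from the mixing time. Lattice paths were encoded in (non-regular) biased permutations in \cite{BMRS}. Our test function is Wilson's \cite{Wi}, and our use of the fluctuations of the area between two paths follows \cite{CLMST,LL}.

\section{Preliminaries}

Inner products and norms are those of $L^2(\mu)$. Put
\[
F_r:=I-E_r,\qquad H:=\sum_{r=1}^{n-1}F_r,\qquad \gamma:=(n-1)\lambda_K,
\]
so that $\gamma$ is the smallest positive eigenvalue of $H$. An \emph{edge of type $r$} is a pair $e=\{x,x'\}$ of permutations which differ by the exchange of positions $r,r+1$. For a function $f$, let
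\[
\psi(e):=\Bigl(\frac{\mu(x)\mu(x')}{\mu(x)+\mu(x')}\Bigr)^{1/2}|f(x)-f(x')|.
\]
Then $\norm{F_rf}^2$ is the sum of $\psi(e)^2$ over the edges of type $r$.

An \emph{$r$-orbit} $\cO$ consists of the six permutations obtained from one of them by rearranging positions $r,r+1,r+2$. It is a hexagon whose sides alternate between types $r$ and $r+1$. If $i<j<k$ are the labels being rearranged, set
\[
s_\cO:=p_{i,j}p_{j,k}p_{k,i}+p_{k,j}p_{j,i}p_{i,k}.
\]
A subscript $\cO$ on a norm or inner product restricts the defining sum to $\cO$. We use the following facts from \cite[Section 2]{GZ}; the version for a single orbit is in \cite[Section 2]{JM}.

\begin{lemma}\label{lem:GZ}
Each $F_r$ is an orthogonal projection. If $|r-s|\ge2$, then $F_r$ and $F_s$ commute, so $F_rF_s$ is positive semidefinite. For every $r$-orbit $\cO$ and every $f$,
\[
\ip{F_rf}{F_{r+1}f}_\cO\ge-\sqrt{s_\cO}\,\norm{F_rf}_\cO\norm{F_{r+1}f}_\cO.
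\]
\end{lemma}

Define
\[
N_\cO:=\norm{F_rf}_\cO^2+\norm{F_{r+1}f}_\cO^2,\qquad
Q_\cO:=\tfrac12N_\cO+2\ip{F_rf}{F_{r+1}f}_\cO,
\]
and let $Q_r$ be the sum of $Q_\cO$ over all $r$-orbits. Let $\chi_1,\dots,\chi_{n-1}\ge0$ and $\chi_0=\chi_n=0$. Expanding the square and discarding the terms with $|r-s|\ge2$ gives
\begin{equation}\label{eq:expand}
\Bigl\lVert\sum_r\chi_rF_rf\Bigr\rVert^2\ge\sum_{r=1}^{n-2}\chi_r\chi_{r+1}Q_r+\sum_{r=1}^{n-1}\chi_r\Bigl(\chi_r-\frac{\chi_{r-1}+\chi_{r+1}}2\Bigr)\norm{F_rf}^2.
\end{equation}

If $\vec p$ is regular with width $W$ and $j-i>W$, then
\begin{equation}\label{eq:far}
b_{i,j}\ge b_{i,i+W+1}>\frac1{W+1}\ge\frac1{2W}.
\end{equation}

\begin{definition}
A parameter vector is \emph{$W$-spread} if, for each label $a$, at most $2W$ labels $z\ne a$ have $|b_{a,z}|<1/(2W)$.
\end{definition}

By \eqref{eq:far}, a regular vector of width $W$ is $W$-spread. Regularity and being $W$-spread both pass to any subset of the labels. Moreover, if we fix the cards outside an interval of positions, the conditional law of the remaining cards is the stationary measure of the corresponding subset of labels.

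\section{The position of a single card}

\begin{proposition}\label{prop:card}
Let $\vec p$ be regular, with width $W$. Then
\[
cW^2\le1+\max_a\Var_\mu(\pos(a))\le CW^2\qquad\text{and}\qquad\gamma\le C/W^2.
\]
\end{proposition}

\begin{proof}
Write $\beta_r:=|b_{x_r,x_{r+1}}|$. Fix a threshold $k$, and let $\iota_r:=\mathbf 1\{x_r\le k\}$ and $g:=\sum_rr\iota_r$. Then
\[
(E_r-I)g=\tfrac12(\iota_r-\iota_{r+1})-\tfrac12\beta_r|\iota_r-\iota_{r+1}|.
\]
The left side has mean zero under $\mu$. Summing over $r$, we get
\begin{equation}\label{eq:contact}
\E_\mu\sum_r\beta_r|\iota_r-\iota_{r+1}|=\E_\mu[\iota_1-\iota_n]\le1.
\end{equation}

Choose $i$ with $Wb_{i,i+W}\le1$, and let $B:=\{i,\dots,i+W\}$. For a label $a$, let $D_a:=\sum_r\beta_r\mathbf 1\{a\in\{x_r,x_{r+1}\}\}$. At most $W$ adjacent pairs of cards lie inside $B$, and each has $\beta_r\le1/W$. A pair with exactly one card in $B$ is separated by the threshold $i-1$ or by the threshold $i+W$. So \eqref{eq:contact} gives $\sum_{a\in B}\E_\mu D_a\le4$, and some $a\in B$ has $\E_\mu D_a\le4/(W+1)$.

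Let $\pi$ be the law of $\pos(a)$. By reversibility,
\[
\E_\mu[\mathbf 1\{x_r=a\}\,p_{x_{r+1},a}]=\E_\mu[\mathbf 1\{x_{r+1}=a\}\,p_{a,x_r}].
\]
Both transition probabilities here have the form $(1\pm\beta_r)/2$. Therefore $\sum_r|\pi(r)-\pi(r+1)|\le\E_\mu D_a$, and
\[
\max_r\pi(r)\le\frac1n+\frac4{W+1}\le\frac5{W+1}.
\]
An integer random variable with atoms at most $\rho$ has variance at least $(\rho^{-2}-1)/12$. This proves the lower bound on the variance. Since $\ip{\pos(a)}{H\pos(a)}\le1/2$, it also proves $\gamma\le C/W^2$ for $W\ge10$. For smaller $W$, note that $\gamma\le1$, by testing with a function of $x_1$.

For the upper bound on the variance, fix any $a$, and let $R$ count the larger labels which precede $a$. Then $\pos(a)-a\le R$. Condition on the position of every smaller label and on the relative order of the larger labels. The permutation is now determined by $R$. Increasing $R$ by one exchanges $a$ with some $z>a$, and only labels $y<a$ lie between them. This multiplies $\mu$ by
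\[
\frac{p_{z,a}}{p_{a,z}}\prod_y\frac{p_{z,y}\,p_{y,a}}{p_{a,y}\,p_{y,z}}\le\frac{p_{z,a}}{p_{a,z}}\le e^{-2b_{a,z}}.
\]
By \eqref{eq:far}, any $2W$ successive increases multiply $\mu$ by at most $e^{-1}$. Hence $\PP(R\ge2Wt)\le e^{-t}$ for integers $t\ge0$. Reversing both labels and positions gives the same tail bound for $a-\pos(a)$.
\end{proof}

\section{Moving a pair of labels along the deck}

Throughout this section $\vec p$ is regular. For an orbit $\cO$ with labels $i<j<k$, put
\[
\alpha_\cO:=\max\{b_{i,j},b_{j,k}\},\qquad\beta_\cO:=b_{i,k}\ge\alpha_\cO.
\]

\begin{lemma}\label{lem:orbit}
For every orbit $\cO$ and every pair $e,e'$ of opposite sides of $\cO$,
\begin{align}
Q_\cO&\ge\tfrac14\alpha_\cO\beta_\cO N_\cO,\label{eq:potential}\\
(\psi(e)-\psi(e'))^2&\le C\,(Q_\cO+\beta_\cO^2N_\cO).\label{eq:kinetic}
\end{align}
\end{lemma}

\begin{proof}
We drop the subscript $\cO$. Substituting $p=(1\pm b)/2$ and using regularity,
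\[
1-4s=b_{i,k}(b_{i,j}+b_{j,k})-b_{i,j}b_{j,k}\ge\alpha\beta.
\]
By Lemma~\ref{lem:GZ}, $Q\ge(\frac12-\sqrt s)N\ge(\frac14-s)N$. This is \eqref{eq:potential}; in particular, $Q\ge0$.

The left side of \eqref{eq:kinetic} is at most $N$, so we may assume that $\beta$ is smaller than a suitable absolute constant. Both sides are homogeneous in $\mu$, so we may rescale $\mu$ to equal $1+O(\beta)$ at each vertex of $\cO$. List the vertices cyclically as $v_t$, $t\in\mathbb Z/6$, and put $d_t:=f(v_{t+1})-f(v_t)$. Then $\sum_td_t=0$, and the side $e_t=\{v_t,v_{t+1}\}$ has
\[
\psi(e_t)=(2^{-1/2}+O(\beta))|d_t|.
\]
In particular $N\ge|d|^2/4$. Also, $Q$ is a quadratic form in $d$ whose coefficients are within $O(\beta)$ of those of
\[
Q^0(d)=\frac14\sum_td_t^2-\frac12\sum_td_{t-1}d_t.
\]
The eigenvalues of $Q^0$ on the Fourier modes $\pm1$, $\pm2$, $3$ are $0$, $\frac12$, $\frac34$. Write $d=d'+d''$, where $d'$ is the component in the modes $\pm1$. We have $Q(d')\ge0$, and the cross term between $d'$ and $d''$ vanishes for $Q^0$. Hence
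\[
Q(d)\ge\tfrac14|d''|^2-C\beta|d||d''|\ge\tfrac18|d''|^2-C\beta^2|d|^2.
\]
Finally, $d'_{t+3}=-d'_t$, so $|\psi(e_t)-\psi(e_{t+3})|\le C(|d''|+\beta|d|)$. These estimates give \eqref{eq:kinetic}.
\end{proof}

\begin{proposition}\label{prop:hardy}
There is an absolute constant $c_0>0$ with the following property. Let $\vec p$ be regular and $W$-spread, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $b_{i,j}\ge\varepsilon>0$ for all $i<j$. In this case put $M:=1/\varepsilon$.
\item[(b)] $b_{i,k}\le b_{i,j}+b_{j,k}$ for all $i<j<k$. In this case put $M:=W$.
\end{itemize}
Then, for every interval $J\subset[n-1]$ with $|J|\ge4W+1$ and every $f$,
\[
\sum_{r:\ r,r+1\in J}Q_r\ge\frac{c_0}{MW}\sum_{r\in J}\norm{F_rf}^2.
\]
\end{proposition}

\begin{proof}
A \emph{line} is specified by an unordered pair of labels $\{a,a'\}$ and an ordering $z_1,\dots,z_{n-2}$ of the other labels. Its $r$th edge $e_r$ is obtained by inserting $a,a'$, in either order, between $z_{r-1}$ and $z_r$. The edges $e_r,e_{r+1}$ are opposite sides of an $r$-orbit with labels $a,a',z_r$. Each edge belongs to exactly one line, and each orbit arises from exactly three lines.

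Fix a line. Write $\psi_r:=\psi(e_r)$, and write $q_r,\beta_r$ for the values of $Q_\cO,\beta_\cO$ on its $r$th orbit. Call $r$ a \emph{step} if $r,r+1\in J$. It suffices to prove that
\begin{equation}\label{eq:line}
\sum_{r\in J}\psi_r^2\le CMW\sum_{\text{steps }r}q_r.
\end{equation}

Since $\beta_r\ge|b_{a,z_r}|$ and $\vec p$ is $W$-spread, the sum of $\beta_r$ over any $4W$ steps is at least $1$. Read the steps from left to right, closing a block whenever its sum of $\beta_r$ reaches $1$, and add any leftover steps to the last block. Each block $B$ then satisfies
\[
|B|\le8W,\qquad1\le\sum_{r\in B}\beta_r\le3.
\]
Let $q_B:=\sum_{r\in B}q_r$. We claim that
\begin{equation}\label{eq:block}
\min_{r\in B}\psi_r^2\le CMq_B,\qquad\Bigl(\sum_{r\in B}|\psi_r-\psi_{r+1}|\Bigr)^2\le CMq_B.
\end{equation}

In case (a) we have $\beta_\cO\ge\alpha_\cO\ge\varepsilon$, so Lemma~\ref{lem:orbit} gives
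\[
\beta_r\psi_r^2\le4q_r/\varepsilon,\qquad(\psi_r-\psi_{r+1})^2\le C\beta_rq_r/\varepsilon.
\]
The first bound in \eqref{eq:block} follows by summing over $B$. The second follows from Cauchy--Schwarz and $\sum_B\beta_r\le3$.

In case (b) we have $\alpha_\cO\ge\beta_\cO/2$, so Lemma~\ref{lem:orbit} gives
\[
\beta_r\psi_r\le C\sqrt{q_r},\qquad|\psi_r-\psi_{r+1}|\le C\sqrt{q_r}.
\]
Both bounds follow by summing over $B$, because $\sum_B\sqrt{q_r}\le\sqrt{8Wq_B}$.

By \eqref{eq:block}, each of the at most $8W+1$ edges met by $B$ has $\psi^2\le CMq_B$. Summing over the blocks proves \eqref{eq:line}.
\end{proof}

\section{Lower bounds on the gap}

The upper bound in Theorem~\ref{thm:gap} is contained in Proposition~\ref{prop:card}. If $n\le4W+1$, both lower bounds follow from \eqref{eq:GZ}. So assume in this section that $n\ge4W+2$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}(2)]
Apply \eqref{eq:expand} with $\chi_r=1$, and then Proposition~\ref{prop:hardy}(b) with $J=[n-1]$. This gives $\norm{Hf}^2\ge c_0W^{-2}\ip f{Hf}$ for all $f$, and so $\gamma\ge c_0W^{-2}$.
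\end{proof}

For part (1), fix an integer $d$ of order $W^2$ with $d\ge\max\{176W^2/c_0,\,8W+2\}$, and let $\ell:=22d$. Define $\chi:\mathbb Z\to[0,1]$ by $\chi(u)=\chi(\ell-u)$ and
\[
\chi(u):=\begin{cases}0,&u\le0,\\1-(1-u/d)^2,&0\le u\le d,\\1,&d\le u\le\ell/2.\end{cases}
\]
For $t\in\mathbb Z$, set $H_t:=\sum_{r=1}^{n-1}\chi(r-t)F_r$.

\begin{lemma}\label{lem:window}
For every $t$, we have $H_t^2\succeq\frac1{4d^2}H_t$.
\end{lemma}

\begin{proof}
We may assume that $H_t\ne0$. The operator $H_t$ acts on an interval of at most $\ell$ positions. Fix the cards in all other positions. We are left with a regular, $W$-spread deck of at most $\ell$ labels, and must show that $H_t$ has spectral gap at least $1/(4d^2)$ on this deck.

Let $\varepsilon:=1/(2\ell W)$, and put $b'_{i,j}:=\max\{b_{i,j},\varepsilon\}$ for $i<j$. The new vector is again regular and $W$-spread. We use primes for the objects associated with it. Apply \eqref{eq:expand} to it with $\chi_r=\chi(r-t)$. The factor $\chi_r-(\chi_{r-1}+\chi_{r+1})/2$ is at least $d^{-2}$ when $0<\chi_r<1$, and is nonnegative when $\chi_r=1$. (Replacing a value of $\chi$ by zero at an end of the deck only increases this factor.) Thus
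\[
\norm{H'_tf}^2\ge\sum_r\chi_r\chi_{r+1}Q'_r+d^{-2}\sum_{r:\ \chi_r<1}\chi_r\norm{F'_rf}^2,
\]
with norms taken in $L^2(\mu')$, and each $Q'_r$ is nonnegative.

Suppose that $\chi_r=1$ for some $r\in[n-1]$. Then the interval $J:=\{r\in[n-1]:\chi_r\ge1/2\}$ has at least $\min\{n-1,d/2\}\ge4W+1$ elements. By Proposition~\ref{prop:hardy}(a),
\[
\sum_r\chi_r\chi_{r+1}Q'_r\ge\frac{c_0\varepsilon}{4W}\sum_{r\in J}\norm{F'_rf}^2\ge d^{-2}\sum_{r:\ \chi_r=1}\norm{F'_rf}^2,
\]
since $c_0\varepsilon/(4W)=c_0/(176dW^2)$. Whether or not such an $r$ exists, we conclude that $H'_t$ has gap at least $d^{-2}$.

It remains to undo the change of parameters. Only pairs with $b_{i,j}<1/(2W)$ were changed, and there are at most $\ell W$ of them. For each such pair, $p_{i,j}$ and $p_{j,i}$ were multiplied by factors in $[1-\varepsilon,1+\varepsilon]$. So the unnormalized weight $w(x)=\prod_{r<s}p_{x_r,x_s}$ satisfies $1/2\le w'(x)/w(x)\le2$. The gap of $H_t$ is the minimum, over nonconstant $f$, of
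\[
\frac{\sum_r\chi_r\sum_{\{x,y\}\text{ of type }r}\frac{w(x)w(y)}{w(x)+w(y)}(f(x)-f(y))^2}{\min_{u\in\mathbb R}\sum_xw(x)(f(x)-u)^2}.
\]
Replacing $w$ by $w'$ changes the numerator and the denominator by a factor of at most $2$ each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(1)]
By \eqref{eq:GZ}, it suffices to show that $\gamma\ge c/W^4$. Let $a(k):=\sum_u\chi(u)\chi(u+k)$. Since $\chi$ is a nonnegative combination of indicators of concentric intervals, $a(k)$ is nonincreasing in $|k|$. Moreover,
\[
a(1)\le\ell,\qquad a(0)-a(1)=\frac12\sum_u(\chi(u+1)-\chi(u))^2\le\frac4d,\qquad\sum_u\chi(u)\ge20d.
\]
By Lemma~\ref{lem:GZ},
\[
\sum_tH_t^2=\sum_{r,s}a(r-s)F_rF_s\preceq a(1)H^2+(a(0)-a(1))H\preceq\ell H^2+\frac4dH.
\]
By Lemma~\ref{lem:window},
\[
\sum_tH_t^2\succeq\frac1{4d^2}\sum_tH_t\succeq\frac5dH.
\]
Therefore $\gamma\ge1/(\ell d)=1/(22d^2)\ge c/W^4$.
\end{proof}

\section{A regular chain without cutoff}

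Let $k\ge3$ and $m\ge4k$ be integers, and put $n:=2km$ and $A:=m/k$. Thus $m^2=An/2$. Cut $[n]$ into consecutive intervals $C_0<C_1<\dots<C_k$, called \emph{classes}, where $|C_0|=|C_k|=m$ and every other class has size $2m$. For $a<a'$ with $a\in C_i$ and $a'\in C_j$, set
\[
p_{a,a'}:=\begin{cases}1/2,&j-i\le1,\\1-\eta,&j-i\ge2.\end{cases}
\]
For small $\eta>0$, this vector is regular and has width $4m-1$.

We will mostly work with $\eta=0$. Call a permutation \emph{admissible} if all of $C_i$ precedes all of $C_j$ whenever $j\ge i+2$. When $\eta=0$, the chain never leaves the admissible set, and the uniform measure $\mu_0$ on this set is stationary. For fixed $n$, the transition matrix is continuous in $\eta$, and $\mu\to\mu_0$ as $\eta\to0$.

Call a label even or odd according to the index of its class; there are $n/2$ of each. Let $h(r)$ be the number of even labels minus the number of odd labels among $x_1,\dots,x_r$. Then $h$ is a \emph{bridge}: a path with steps $\pm1$ and $h(0)=h(n)=0$.

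\begin{lemma}\label{lem:corridor}
The bridges of admissible permutations are exactly those satisfying
\begin{equation}\label{eq:corridor}
(-1)^jh((2j+3)m)\ge-m\qquad(0\le j\le k-3).
\end{equation}
Such a bridge determines the class at every position, and satisfies $|h|\le4m$. Under $\mu_0$, it is uniform among the solutions of \eqref{eq:corridor}. When $\eta=0$, an update at $r$ resamples $h(r)$ uniformly among the values compatible with the rest of the bridge and with \eqref{eq:corridor}.
\end{lemma}

\begin{proof}
In an admissible permutation the even classes appear in increasing order, and so do the odd classes. So $h$ determines the class at each position, and the only further requirement is that $C_j$ precede $C_{j+3}$ for each $j$. This says that the $(j+1)m$-th label of the parity of $j$ comes before the $((j+2)m+1)$-th label of the other parity. Equivalently, at least $(j+1)m$ of the first $(2j+3)m$ labels have the parity of $j$, which is \eqref{eq:corridor}.

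Each solution comes from $\prod_j|C_j|!$ permutations. Adjacent labels of opposite parity are exchanged with probability $1/2$ if the result is admissible, and are never exchanged otherwise. Finally, each $r$ is within distance $3m$ of a point where $h\ge-m$ is forced, and of a point where $h\le m$ is forced.
\end{proof}

We call the solutions of \eqref{eq:corridor} admissible bridges. Let $\PP_*$ be the uniform measure on all bridges. By the reflection principle,
\begin{equation}\label{eq:reflect}
\PP_*(\max|h|\ge s)\le2\binom n{n/2+s}\Big/\binom n{n/2}\le2e^{-s^2/n}
\end{equation}
for integers $s\ge0$. Every bridge with $\max|h|\le m$ is admissible. So the set $\mathcal B$ of inadmissible bridges has $\PP_*(\mathcal B)\le2e^{-A/2}<1/2$.

\subsection{The spectral gap}

\begin{proposition}\label{prop:examplegap}
For each $\delta>0$ there is $A_\delta$ such that, if $A\ge A_\delta$ and $\eta$ is sufficiently small in terms of $n$, then $\lambda_K\le(1+\delta)\lambda_*$.
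\end{proposition}

\begin{proof}
Let $\phi:=\sum_r\sin(\pi r/n)h(r)$ and $\gamma_*:=1-\cos(\pi/n)$. For the unbiased chain, $H$ sends $h(r)$ to $h(r)-(h(r-1)+h(r+1))/2$. Hence $\phi$ has mean zero under $\PP_*$, and its Dirichlet form for that chain is
\[
\gamma_*\E_*\phi^2=\sum_r\sin^2(\pi r/n)\,\PP_*(h(r-1)=h(r+1))\ge n/4.
\]
In particular $\E_*\phi^2\ge cn^3$. On the other hand, $|\phi|\le n\max|h|$, so \eqref{eq:reflect} gives
\[
\E_*[\phi^2;\mathcal B]\le(A+2)e^{-A/2}n^3.
\]

As $\eta\to0$, the Rayleigh quotient $\ip\phi{H\phi}/\Var_\mu\phi$ converges to its value for the chain on admissible bridges. The Dirichlet form of $\phi$ for that chain is at most $\gamma_*\E_*\phi^2/\PP_*(\mathcal B^c)$, because edges have only been removed. Since $\E_*[\phi;\mathcal B^c]=-\E_*[\phi;\mathcal B]$ and $\PP_*(\mathcal B)<1/2$, Cauchy--Schwarz gives
\[
\Var_{\mu_0}\phi\ge\frac{\E_*\phi^2-2\E_*[\phi^2;\mathcal B]}{\PP_*(\mathcal B^c)}.
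\]
The limiting quotient is therefore at most $(1+\delta/2)\gamma_*$ once $A$ is large.
\end{proof}

\begin{remark}\label{rem:sharp}
We may enlarge the deck to any size $n'\ge n$ by adding labels, with $p_{a,a'}=1-\eta$ whenever $a<a'$ and $a'$ is new. This preserves regularity, the width, and the limiting Rayleigh quotient of $\phi$. Choose $k$ of order $\min\{m,n'/m\}$. Then $\gamma\le C/(km)^2\le C/\min\{W^4,n'^2\}$. So the lower bound in Theorem~\ref{thm:gap}(1) is attained up to constants for widths of every order between $C$ and $cn'$. Outside this range, the two bounds of the theorem already match.
\end{remark}

\subsection{The mixing time}

In this subsection $\eta=0$, the ratio $A$ is a fixed integer, and $k\to\infty$. We run the chain in continuous time, updating each $r$ at rate $1$. Coupled copies always use the same update times. We first reach the admissible set, then couple the bridges, and finally couple the labels. The first and last stages rely on the following observation.

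\begin{lemma}\label{lem:walk}
Let $D$ be a function of a finite Markov chain with values in $\{0,\dots,R\}$. Suppose that, while positive, $D$ changes only by $\pm1$, decreases at rate at least $1$, and increases at rate at most $1$. Then the hitting time $\tau$ of $0$ satisfies $\E e^{\tau/(2R^2)}\le2$ from every initial state.
\end{lemma}

\begin{proof}
The function $D(2R+1-D)/2\le R^2$ has drift at most $-1$ before $\tau$. So $\E\tau\le R^2$ from every state. The Markov property then gives $\E\tau^j\le j!R^{2j}$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:burn}
From any initial permutation, the chain is admissible at time $36m^2n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix $1\le j<k$. Call a card low, middle or high according as its class has index less than, equal to, or greater than $j$. Delete the middle cards and record only the word of letters ``low'' and ``high''. Its only transitions turn an adjacent pair (high, low) into (low, high).

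Let $T(u,v)$ be the first time that the $u$th low letter from the left precedes the $v$th high letter from the right, with $T(0,v)=T(u,0)=0$. From time $\max\{T(u-1,v),T(u,v-1)\}$ until time $T(u,v)$, these two letters are separated only by middle cards. During this period let $D$ be their distance in the deck, and put $D=0$ once they have been exchanged. Then $D\le2m+1\le3m$.

Each of the two letters passes a middle card at rate at least $1/2$ in its preferred direction, and at rate at most $1/2$ in the other direction. When they are adjacent, they are exchanged at rate $1$. So Lemma~\ref{lem:walk} applies. With $\theta:=1/(18m^2)$, it gives
\[
\E e^{\theta T(u,v)}\le2\bigl(\E e^{\theta T(u-1,v)}+\E e^{\theta T(u,v-1)}\bigr).
\]
By induction, $\E e^{\theta T(u,v)}\le4^{u+v}$. Thus some high card precedes a low card at time $36m^2n$ with probability at most $4^ne^{-2n}$. A union bound over $j$ finishes the proof.
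\end{proof}

\begin{lemma}\label{lem:bridges}
The chain started from any admissible bridge can be coupled with a stationary copy so that the two bridges agree at time $Cm^2n$ with probability at least $9/10-o(1)$.
\end{lemma}

\begin{proof}
We run all bridges simultaneously. At an update of $r$, draw independent uniform signs $\xi_a$, $a\in\mathbb Z$. A bridge with $h(r-1)=h(r+1)=a$ moves to $h(r)=a+\xi_a$ if this is admissible. In all other cases it stays put.

This coupling preserves the pointwise order. Indeed, if $h\le h'$ agree at both $r\pm1$, they receive the same value at $r$. If they differ at one of $r\pm1$, they differ there by at least $2$, which forces the order at $r$. By \eqref{eq:corridor}, there is a highest and a lowest admissible bridge. It suffices to show that each of them meets the stationary copy by time $Cm^2n$ with probability at least $19/20-o(1)$. We treat the highest; for the lowest, interchange maxima and minima below.

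Let $h^+$ start from the highest bridge, let $h$ be stationary, and put
\[
S:=\frac12\sum_r(h^+(r)-h(r))\in[0,4mn].
\]
Jumps of $S$ have size $1$ or $2$. We check that its drift is nonpositive. The drift of $h(r)$ is $(h(r-1)+h(r+1))/2-h(r)$, plus a correction at the sites in \eqref{eq:corridor}. At a lower constraint the correction is $\mathbf 1\{h(r-1)=h(r+1)=-m-1\}$. At an upper constraint it is $-\mathbf 1\{h(r-1)=h(r+1)=m+1\}$. Both corrections are nonincreasing functions of the admissible bridge. The remaining terms of the drift of $S$ telescope to
\[
-\tfrac14\bigl(h^+(1)-h(1)+h^+(n-1)-h(n-1)\bigr)\le0.
\]

Next, we bound the jump rate of $S$ from below. Call a bridge \emph{rough} if every interval of $L\ge C_0\log n$ sites contains at least $L/10$ local minima and at least $L/10$ local maxima. For a walk with independent steps, alternate sites are local minima independently with probability $1/4$, and likewise for maxima. Such a walk is an admissible bridge with probability at least $c/\sqrt n$. So, for a large constant $C_0$, the Chernoff bound shows that the stationary bridge is rough with probability at least $1-n^{-5}$. The expected number of updates up to time $Cm^2n$ is $O(n^3)$. Hence $h$ stays rough throughout this time with probability $1-o(1)$.

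Call $r$ \emph{active} if it is a local minimum of $h$ and $h(r)<h^+(r)$. An update at an active site changes $S$ with probability at least $1/4$. Indeed, if the bridges agree at $r\pm1$, they merge at $r$. Otherwise $h(r)$ rises with probability $1/2$, and independently $h^+(r)$ stays put with probability at least $1/2$.

Consider a maximal interval of $L$ sites on which $h<h^+$. It contributes at most $\min\{L^2,4mL\}$ to $S$. It contains an active site, since $h$ enters it with a down step and leaves it with an up step. If $L<C_0\log n$, its contribution is at most $m$ for large $n$. If $L\ge C_0\log n$ and $h$ is rough, it contains at least $L/10$ active sites. Therefore, while $h$ is rough, $S$ jumps at rate at least $S/(160m)$.

Finally, let $V(s):=s+s\log(4mn/s)$, with $V(0)=0$. This function is increasing on $[0,4mn]$, takes values in $[0,4mn]$, and has $V''(s)=-1/s$. For a jump from $s\ge1$ to $s'$,
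\[
V(s')-V(s)-V'(s)(s'-s)\le-\frac{(s'-s)^2}{2(s+2)}\le-\frac1{6s}.
\]
So $V(S)$ has drift at most $-1/(960m)$ while $S>0$ and $h$ is rough. The expected time until one of these two conditions fails is at most $3840m^2n$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:labels}
Two copies started from admissible permutations with the same bridge can be coupled to agree at time $Cm^2\log n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
At an update of $r$, make the same decision to exchange in both copies, with one exception. If positions $r,r+1$ carry the same class and some label occupies one of these positions in both copies, couple the two fair coins so that this label ends in the same position in both. The copies then always have the same class at each position, and a label whose two positions agree keeps this property.

Fix $a\in C_j$, and suppose that its positions in the two copies are $u<v$. By admissibility, all the classes in positions $u,\dots,v$ have index within $1$ of $j$. Hence $D:=v-u\le6m$, and neither copy of $a$ is ever blocked from moving towards the other. If $D\ge2$, then $D$ decreases at rate $1$. If $D=1$, an update at $u$ makes $D=0$. In both cases $D$ increases at rate at most $1$. Now apply Lemma~\ref{lem:walk} and a union bound over $a$.
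\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Fix an integer $A\ge\max\{4,A_\delta\}$, and let $m=Ak$ with $k$ large. First take $\eta=0$. Applying Lemmas~\ref{lem:burn}, \ref{lem:bridges} and~\ref{lem:labels} in turn, we couple the chain from any initial permutation with a stationary copy by time $T=Cm^2n$, with probability at least $9/10-o(1)$. (The coupling of bridges lifts to permutations by using independent coins for exchanges within a class.)

With probability $1-o(1)$, there are at most $2nT\le CAn^3$ updates by time $T$. Conditionally on the update times, each copy is the discrete-time chain. So after $\lceil CAn^3\rceil$ steps, the distance to $\mu_0$ is at most $1/5$ from every initial state. By continuity, $\tmix(1/4)\le\lceil CAn^3\rceil$ for all sufficiently small $\eta>0$. Fix such an $\eta$, small enough for Proposition~\ref{prop:examplegap} as well.

Part (1) now follows from that proposition and $W<4m=4\sqrt{An/2}$. Part (2) follows from the standard bounds \cite[Section 4.5 and Theorem 12.5]{LP}
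\[
(\lambda_K^{-1}-1)\log\frac1{2\varepsilon}\le\tmix(\varepsilon)\le\lceil\log_2(1/\varepsilon)\rceil\,\tmix(1/4).
\]
For $\varepsilon\le1/4$ we have $\tmix(1-\varepsilon)\le\tmix(1/4)$. Hence, up to a constant depending only on $\delta$, the ratio $\tmix(\varepsilon)/\tmix(1-\varepsilon)$ is at least $\log(1/\varepsilon)$ along the whole sequence. This rules out pre-cutoff.
\end{proof}

\end{document}
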